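\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Prime spectra of connected quantized Weyl algebras]{A short determination of the prime spectra of connected quantized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an algebraically closed field, and for $q$ not a root of unity, Fish and Jordan found the prime ideals of the linear and cyclic connected quantized Weyl algebras $L_n^q$ and $C_n^q$, together with the Goldie ranks of the factors. We give a short, self-contained proof of their result. Inverting the single element $x_1x_2-1$ turns either algebra into the tensor product of a central simple algebra and an algebra of the same kind with two generators fewer. Except for $C_3^q$, no ideal is lost in this step. The problem thus reduces to $L_1^q$, $L_2^q$ and $C_3^q$, which are treated directly. The reduction applies to all two-sided ideals, prime or not.
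\end{abstract}

\maketitle

\section{Introduction}
This paper is about the prime ideals of two families of noetherian algebras introduced by Fish and Jordan \cite{FJ}, who were led to them by work of Fordy and Marsh \cite{FM} and Fordy \cite{fordy} on periodic quiver mutation. The \emph{linear} connected quantized Weyl algebra $L_n^q$ has generators $x_1,\dots,x_n$ and relations
\[
x_ix_{i+1}-qx_{i+1}x_i=1-q,\qquad x_ix_j=q^{(-1)^{j-i+1}}x_jx_i\quad (j>i+1).
\]
For odd $n\geq 3$, the \emph{cyclic} algebra $C_n^q$ is obtained on replacing the relation between $x_1$ and $x_n$ by $x_nx_1-qx_1x_n=1-q$.

The prime spectra of these algebras, for $q$ not a root of unity, are given in \cite[Theorems 3.13 and 4.8]{FJ}. All primes of $L_n^q$ are completely prime, and they are described by two continuants $z_{n-1}$ and $z_n$. In $C_n^q$ there is a central element $\Omega$, the height one primes are generated by the elements $\Omega-\lambda$, and the other non-zero primes form two sequences of maximal ideals whose factors have Goldie ranks $1,2,3,\dots$. Our aim is a simpler proof of these two theorems. We do not discuss the other topics of \cite{FJ}.

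The only earlier proof that we know for general $n$ is that of \cite{FJ}; see also the thesis \cite{thesis}. It works out how the continuants commute with the generators and with each other, passes to a quantum torus, and applies theorems of Goodearl and Letzter \cite{GL} and McConnell and Pettit \cite{McCP}. In the cyclic case it goes on to identify a localization of $C_n^q$ with an ambiskew polynomial ring over a quantum torus. The primes and Goldie ranks of that ring are computed in a separate paper \cite{FJ2}.

We use none of these results. Instead we invert $z=x_1x_2-1$ and alter $x_3,\dots,x_n$ so that they commute with $x_1$ and $x_2$. The altered generators satisfy the original relations with $n-2$ in place of $n$, up to one scalar. This permits an induction on $n$, and the Goldie ranks are finally seen as the dimensions of the finite-dimensional simple modules of $C_3^q$.

Several ingredients have precedents. The elements $z_i$ and $\Omega$, and the idea of lowering the exponent of a power lying in an ideal by taking a commutator, are in \cite{FJ,FJ2}. Our change of variables is a quantum counterpart of the factorization of Euler continuants studied by Boalch \cite[Section 5]{boalch} and by Fairon and Fern\'andez \cite{FF}. Finding primes by splitting a central simple tensor factor off a localization is a familiar method, used for instance by Bavula and Lu \cite{BL}. The case of $C_3^q$ is also covered by Bavula \cite{bavula}. We treat it by the usual highest weight argument for $U_q(sl_2)$, in a basis like that of Ito, Terwilliger and Weng \cite[Lemma 4.2]{ITW}. The contribution here is the reduction from $n$ to $n-2$.

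Section 2 fixes notation and lists the textbook facts that we need. The reduction is proved in Section 3, and Sections 4 and 5 deduce the spectra of $L_n^q$ and $C_n^q$.

\section{Connected quantized Weyl algebras}
We work over an algebraically closed field $\K$ of any characteristic. The scalar $q\in\K^*$ is not a root of unity, and $q^{1/2}$ is a fixed square root of it. Tensor products are over $\K$, and $[r,s]_p$ means $rs-psr$.

\begin{notn}
Let $n\geq 1$ and $\eps\in\K$, with $\eps=0$ if $n$ is even. Let $R_n(\eps)$ be the algebra with generators $x_1,\dots,x_n$ and relations
\begin{equation}\label{rels}
[x_i,x_j]_{q_{ij}}=\begin{cases}1-q&\text{if }j=i+1,\\
\eps(1-q^{-1})&\text{if }(i,j)=(1,n)\text{ and }n\geq 3,\\
0&\text{otherwise,}\end{cases}
\end{equation}
for $i<j$, where $q_{ij}=q^{(-1)^{j-i+1}}$. Then $L_n^q=R_n(0)$ and $C_n^q=R_n(1)$. Define $z_i$ and $t_i$ by the recurrence $p_i=p_{i-1}x_i-p_{i-2}$, starting from $z_{-1}=0$, $z_0=1$ and from $t_0=0$, $t_1=1$. For odd $n$, put
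\[\Omega=z_n-q\eps t_{n-1}.\]
In $L_n^q$ this is $z_n$. In $C_n^q$ it is the element $\Omega$ of \cite{FJ}, where $t_{n-1}$ is written $\theta(z_{n-2})$.
\end{notn}

\begin{notn}
Let $A=R_2(0)$ be the first quantized Weyl algebra, with generators $a=x_1$ and $b=x_2$, and let $z=ab-1$. Then $A$ is an iterated skew polynomial ring with basis $\{a^ib^j\}$, and
\begin{equation}\label{A}
ab=z+1,\qquad ba=q^{-1}z+1,\qquad az=qza,\qquad bz=q^{-1}zb.
\end{equation}
So $z$ is normal and $A/zA=\K[a^{\pm1}]$, with $b$ mapping to $a^{-1}$. Let $B=A[z^{-1}]$.
\end{notn}

The following lemma is well known; see \cite[Section 8]{g}.

\begin{lemma}\label{Bsimple}
The algebra $B$ is simple, with centre $\K$.
\end{lemma}
\begin{proof}
Grade the domain $B$ by $\deg a=1$, $\deg b=-1$. Then $B_0=\K[z^{\pm1}]$ and $z^{-1}rz=q^kr$ for $r\in B_k$. Hence every ideal is graded, and a central element has the form $p(z)\in B_0$. Commuting it with $a$ gives $p(qz)=p(z)$, so $p\in\K$.

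Let $J$ be a non-zero ideal. Multiplying a homogeneous element of $J$ by a power of $a$ or $b$ shows that $J\cap B_0=pB_0$ with $p\neq0$. So $p$ divides both
\[apb=p(qz)(z+1)\qquad\text{and}\qquad bpa=p(q^{-1}z)(q^{-1}z+1).\]
Suppose that $p$ has a root $\zeta\in\K^*$, and let $k$ and $l$ be the least and greatest integers $i$ with $p(q^i\zeta)=0$. Evaluating the first product at $q^l\zeta$ and the second at $q^k\zeta$ gives $q^l\zeta=-1=q^{k-1}\zeta$, which is impossible. So $p$ is a unit and $J=B$.
\end{proof}

Apart from the theorems of Goldie and Burnside, and basic properties of skew polynomial and filtered rings, we need three standard facts.
\begin{itemize}
\item[(F1)] \cite[2.1.16]{McCR} Let $R$ be a noetherian domain in which the powers of $z\neq0$ form a right and left Ore set, and let $S=R[z^{-1}]$. If $I$ is an ideal of $R$ then $IS$ is an ideal of $S$. Every ideal $J$ of $S$ equals $(J\cap R)S$, and $J\mapsto J\cap R$ is a bijection from $\Spec S$ to the set of primes of $R$ containing no power of $z$.
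\item[(F2)] \cite[9.6.9]{McCR} For any $\K$-algebra $E$, the map $J\mapsto B\otimes J$ is a bijection from the ideals of $E$ to those of $B\otimes E$. This holds because $B$ is simple with centre $\K$.
\item[(F3)] \cite[2.2.12]{McCR} Localization at an Ore set of regular elements preserves Goldie rank.
\end{itemize}

\section{Removing two generators}
In this section $n\geq3$, $R=R_n(\eps)$ and $R'=R_{n-2}(q\eps)$. We label the generators of $R'$ as $y_3,\dots,y_n$, which does not alter the $q_{ij}$. In $S=B\otimes R'$, put
\[f=z^{-1}a,\qquad g=bz^{-1}=qz^{-1}b,\]
and, for $3\leq j\leq n$, using the Kronecker delta,
\[u_j=z^{(-1)^j}y_j,\qquad s_j=\delta_{j3}f+\delta_{jn}\eps g.\]

\begin{prop}\label{split}
There is an embedding of $R$ in $S$ given by
\[x_1\mapsto a,\qquad x_2\mapsto b,\qquad x_j\mapsto u_j+s_j\quad(3\leq j\leq n),\]
and it identifies $S$ with the right and left localization $R[z^{-1}]$. Moreover $R$ is a noetherian domain, the standard monomials $x_1^{k_1}\cdots x_n^{k_n}$ are a $\K$-basis of $R$, and those with $k_1=k_2=0$ are a basis of $R$ as a left and as a right $A$-module.
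\end{prop}
\begin{proof}
By \eqref{A},
\begin{equation}\label{u}
au_j=q_{1j}u_ja,\qquad bu_j=q_{2j}u_jb,\qquad zu_j=u_jz.
\end{equation}
Also by \eqref{A}, $[a,f]_{q^{-1}}=0=[b,g]_q$ and
\begin{align*}
[b,f]_q&=qz^{-1}(ba-ab)=1-q,\\
[a,g]_{q^{-1}}&=z^{-1}(ab-ba)=1-q^{-1},\\
[f,g]_{q^{-1}}&=z^{-2}(ab-qba)=(1-q)z^{-2}.
\end{align*}
As $s_j=0$ for even $j$, these equations give the relations \eqref{rels} with $i\leq2$.

Now let $3\leq i<j\leq n$. By \eqref{u}, $fu_j=q_{3j}u_jf$ and, if $n$ is odd, $u_ig=q_{in}gu_i$. So the cross terms vanish in the following expansion:
\[[u_i+s_i,u_j+s_j]_{q_{ij}}=z^{(-1)^i+(-1)^j}[y_i,y_j]_{q_{ij}}+[s_i,s_j]_{q_{ij}}.\]
If $n$ is odd and $(i,j)=(3,n)$, the right hand side is
\[q\eps(1-q^{-1})z^{-2}+\eps(1-q)z^{-2}=0.\]
In all other cases it is $1-q$ if $j=i+1$ and $0$ if not. Thus we have a homomorphism $R\to S$.

The standard monomials span $R$. By induction on $n$, starting from $\K[x_1]$ and $A$, they form a basis in $R'$. The image of $x_3^{k_3}\cdots x_n^{k_n}$ is a power of $z$ times $y_3^{k_3}\cdots y_n^{k_n}$, plus terms of lower degree in the $y_j$. So these images are a basis of $S$ as a left and as a right $B$-module. This proves injectivity and the statements on bases. It also shows that $S=\bigcup_k z^{-k}R=\bigcup_k Rz^{-k}$, that is, $S=R[z^{-1}]$. Finally, the associated graded ring of $R$ for the degree filtration is a quantum affine space, so $R$ is a noetherian domain.
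\end{proof}

From now on we regard $R$ as a subalgebra of $S$. Let $z_i'$, $t_i'$ and $\Omega'$ be the distinguished elements of $R'$, with indices shifted to match those of the $y_j$. Thus $z_2'=1$, $z_3'=y_3$, $t_2'=0$, $t_3'=1$ and $\Omega'=z_n'-q^2\eps t_{n-1}'$.

\begin{lemma}\label{cont}
If $n$ is odd then $\Omega=\Omega'$, and $\Omega$ is central in $R$. If $n$ is even then $z_{n-1}=z'_{n-1}$ and $z_n=zz_n'$, and $z_n$ is normal in $R$.
\end{lemma}
\begin{proof}
If $n=3$ then $\Omega=zx_3-a-q\eps b=y_3=\Omega'$. Let $n\geq4$. Given a sequence $p_i$ in $R'$ with $p_i=p_{i-1}y_i-p_{i-2}$, put $\hat p_i=p_i$ for odd $i$ and $\hat p_i=zp_i$ for even $i$. Then $\hat p_i=\hat p_{i-1}u_i-\hat p_{i-2}$. Now $x_i=u_i$ for $4\leq i<n$, and
\[z_2=z,\qquad z_3=y_3,\qquad t_2=b=gz_2,\qquad t_3=bx_3-1=gz_3+qz^{-1}.\]
Hence, for $2\leq i<n$,
\[z_i=\hat z_i',\qquad t_i=gz_i+qz^{-1}\hat t_i'.\]
As $x_n=u_n+\eps g$, we also have $z_n=\hat z_n'+\eps z_{n-1}g$. This gives the two formulae for even $n$. For odd $n$ it gives
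\[\Omega=(z_n'+q\eps bz_{n-1}')-q\eps(bz_{n-1}'+qt_{n-1}')=\Omega'.\]

Centrality of $\Omega$ follows by induction from the case $n=1$. For even $n$, we claim that $z_nx_j=q^{(-1)^j}x_jz_n$ for all $j$. This holds in $A$ by \eqref{A}, and it passes from $R'$ to $R$ because $z_n=zz_n'$ and $zf=q^{-1}fz$.
\end{proof}

As $u_3$ commutes with $z$, the commutator of $x_3$ with $z^m$ equals that of $s_3$ with $z^m$. So \eqref{A} gives, for $m\geq1$,
\begin{equation}\label{lower}
x_3z^m-z^mx_3=(q^m-1)(q^{1-m}a-\delta_{n3}\eps b)z^{m-1}.
\end{equation}
The term in $b$ is the source of all the exceptional primes.

\begin{theorem}\label{reduce}
Suppose that $n\geq4$, or that $n=3$ and $\eps=0$. The equation $IS=B\otimes I'$ defines a bijection $I\mapsto I'$ from the ideals of $R$ to the ideals of $R'$, and $R/I$ embeds in $B\otimes(R'/I')$. This bijection preserves inclusions, products and primeness in both directions. If $I$ is prime then $R/I$ and $R'/I'$ have the same Goldie rank.
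\end{theorem}
\begin{proof}
By \eqref{lower}, an ideal of $R$ that contains $z^m$, $m\geq1$, contains $az^{m-1}$. It then contains $baz^{m-1}-q^{-1}z^m=z^{m-1}$. Therefore $Rz^mR=R$ for all $m$.

Let $I$ be an ideal of $R$, and let $J$ be the ideal $IS\cap R$. Each $r\in J$ has $rz^m\in I$ for some $m$. As $J$ is finitely generated as a left ideal, $Jz^m\subseteq I$ for some $m$, whence $J=JRz^mR\subseteq I$. Thus $IS\cap R=I$. By (F1) and (F2), $I\mapsto I'$ is a bijection. It preserves inclusions and products, and therefore primeness. Also $S/IS=B\otimes(R'/I')$ is the localization of $R/I$ at the powers of the regular element $z+I$.

Let $I$ be prime and let $M_m(D)$, with $D$ a division ring, be the Goldie quotient ring of $R'/I'$. The ring $B\otimes D$ is a localization of the iterated skew polynomial ring $A\otimes D$ over $D$. So it is a noetherian domain, with a quotient division ring $D_1$. Each inclusion in
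\[R/I\subseteq B\otimes(R'/I')\subseteq B\otimes M_m(D)=M_m(B\otimes D)\subseteq M_m(D_1)\]
is a localization at regular elements. By (F3), $R/I$ has Goldie rank $m$.
\end{proof}

\section{Prime spectrum of $L_n^q$}
In the linear case the reduction can be continued until at most two generators remain.

\begin{theorem}\label{specL}
Let $L=L_n^q$. If $n$ is odd then $\Spec L$ consists of $0$ and the ideals $(z_n-\lambda)L$, $\lambda\in\K$. If $n$ is even then it consists of $0$, $z_nL$ and the ideals $z_nL+(z_{n-1}-\lambda)L$, $\lambda\in\K^*$. All these ideals are completely prime.
\end{theorem}
\begin{proof}
For $n=1$ we have $L=\K[z_1]$. For $n=2$ we have $L=A$, $z_2=z$ and $z_1=a$. As $B$ is simple, a non-zero prime of $A$ contains a power of the normal element $z$, and so contains $z$. The result then follows from $A/zA=\K[a^{\pm1}]$.

Let $n\geq3$. By Lemma~\ref{cont}, the bijection of Theorem~\ref{reduce} matches the ideal generated by each listed set of elements with its counterpart in $L'=L_{n-2}^q$. The result follows by induction, as a prime noetherian ring of Goldie rank one is a domain. It remains to note that the listed right ideals are two-sided. Indeed $z_n$ is normal and, for even $n$, the embedding of $L/z_nL$ in $B\otimes(L'/z_n'L')$ shows inductively that $z_{n-1}$ is central modulo $z_nL$.
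\end{proof}

\section{Prime spectrum of $C_n^q$}
In the cyclic case the reduction stops at three generators. Until Theorem~\ref{specC}, let $R=R_3(\eps)$ with $\eps\neq0$, and write $c=x_3$. Thus
\begin{equation}\label{three}
ac=q^{-1}ca+\eps(1-q^{-1}),\qquad bc=qcb+1-q,\qquad \Omega=zc-a-q\eps b,
\end{equation}
and $R[z^{-1}]$ is the polynomial ring $S=B[\Omega]$.

\begin{notn}
For $\mu\in\K^*$, let $\K v_0$ be the $A$-module with $av_0=\mu v_0$ and $bv_0=\mu^{-1}v_0$, and let $V(\mu)=R\otimes_A\K v_0$. This has basis $\{c^iv_0\}$, so it also has the basis $\{v_i\}$ defined by
\[v_{i+1}=(c-\eps q^i\mu^{-1})v_i.\]
Call $\mu$ \emph{exceptional of level $m$} if $m\geq1$ and $\mu^2=\eps q^{m-1}$.
\end{notn}

\begin{lemma}\label{verma}
Let $\mu$ be exceptional of level $m$. Then $V(\mu)$ has exactly one non-zero proper factor module $\overline V(\mu)$, which is simple of dimension $m$. The element $z^m$ annihilates $\overline V(\mu)$ but not $V(\mu)$, and $\Omega$ acts on both as the scalar
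\[\lambda(\mu)=-q\mu-\eps\mu^{-1}=-(q^m+1)\eps\mu^{-1}.\]
Distinct exceptional values of $\mu$, of the same or different levels, give distinct scalars $\lambda(\mu)$.
\end{lemma}
\begin{proof}
With $v_{-1}=0$, induction on $i$ using \eqref{three} gives
\[av_i=q^{-i}\mu v_i,\qquad bv_i=q^i\mu^{-1}v_i+\beta_iv_{i-1},\]
where $\beta_0=0$ and $\beta_{i+1}=q\beta_i+(1-q)(1-\eps q^{2i}\mu^{-2})$. Solving this recurrence,
\[\beta_i=(1-q^i)(1-\eps q^{i-1}\mu^{-2})=(1-q^i)(1-q^{i-m}).\]
Also $zv_i=q^{1-i}\mu\beta_iv_{i-1}$.

The eigenvalues of $a$ are distinct, so a submodule is spanned by the $v_i$ that it contains. If it contains $v_i$ then it contains $v_{i+1}$ and, unless $i=0$ or $i=m$, also $v_{i-1}$. Hence the span of $\{v_i:i\geq m\}$ is the only non-zero proper submodule. The factor is annihilated by $z^m$, whereas $z^mv_{2m}\neq0$.

The central element $\Omega$ acts on the generator $v_0$ by $\mu\beta_1-\mu-q\eps\mu^{-1}=\lambda(\mu)$. Finally, let $\nu\neq\mu$ be exceptional of level $l$, with $\lambda(\nu)=\lambda(\mu)$. Then $q\mu\nu=\eps$, and squaring gives $q^{m+l}=1$, a contradiction.
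\end{proof}

Let $M(\mu)$ be the annihilator of $\overline V(\mu)$. By Burnside's theorem, $R/M(\mu)\simeq M_m(\K)$, so $M(\mu)$ is a maximal ideal whose factor has Goldie rank $m$.

\begin{prop}\label{spec3}
The primes of $R$ containing no power of $z$ are $0$ and the ideals $(\Omega-\lambda)R$, $\lambda\in\K$, and these are completely prime. The other primes are the ideals $M(\mu)$ with $\mu$ exceptional.
\end{prop}
\begin{proof}
By (F1) and (F2), the primes of the first kind are $0$ and the ideals $(\Omega-\lambda)S\cap R$. They are completely prime because $S/(\Omega-\lambda)S\simeq B$. To see that $(\Omega-\lambda)S\cap R=(\Omega-\lambda)R$, it suffices to show that if $r,s\in R$ and $zr=(\Omega-\lambda)s$, then $r\in(\Omega-\lambda)R$. By \eqref{three}, $hs\in zR$, where $h=a+q\eps b+\lambda$. Now $R=\bigoplus_i Ac^i$, and $h$ has non-zero image in the domain $A/zA$. So $s\in zR$, and we may cancel $z$.

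Now let $P$ be a prime containing $z^m$, with $m\geq1$ minimal, and let $w=z^{m-1}+P\neq0$. Then $zw=0$ and, by \eqref{lower}, $aw=\eps q^{m-1}bw$. Hence $a^2w=\eps q^{m-1}w$. So $\K w+\K aw$ contains an eigenvector $v$ for left multiplication by $a$, whose eigenvalue $\mu$ is exceptional of level $m$. As $z$ is normal in $A$, we have $zv=0$, so $bv=\mu^{-1}v$. Thus $Rv$ is a non-zero factor of $V(\mu)$ annihilated by $z^m$, and $Rv\simeq\overline V(\mu)$ by Lemma~\ref{verma}. But $Rv$ is a non-zero left ideal of the prime ring $R/P$, so its annihilator in $R$ is $P$. Therefore $P=M(\mu)$.
\end{proof}

\begin{theorem}\label{specC}
Let $n\geq3$ be odd, let $C=C_n^q$ and, for $m\geq1$, let
\[\lambda_m=(q^m+1)q^{\frac{n-2m-1}{4}}.\]
The prime ideals of $C$ are:
\begin{enumerate}
\item $0$;
\item the ideals $(\Omega-\lambda)C$, $\lambda\in\K$, which are completely prime of height one;
\item for each $m\geq1$, maximal ideals $M_{m,1}\supset(\Omega-\lambda_m)C$ and $M_{m,-1}\supset(\Omega+\lambda_m)C$, of height two, whose factors have Goldie rank $m$.
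\end{enumerate}
The ideal $(\Omega-\lambda)C$ is maximal if and only if $\lambda\neq\pm\lambda_m$ for all $m$. The ideals in {\rm(iii)} are distinct, except that $M_{m,1}=M_{m,-1}$ in characteristic $2$.
\end{theorem}
\begin{proof}
Applying Theorem~\ref{reduce} $(n-3)/2$ times identifies $\Spec C$ with $\Spec R_3(\eps)$, where $\eps=q^{(n-3)/2}$. This preserves inclusions and Goldie ranks and, by Lemma~\ref{cont}, matches the ideals generated by $\Omega-\lambda$ in the two algebras.

As $\mu$ runs through the exceptional scalars of level $m$, $-\eps\mu^{-1}$ runs through the square roots of $\eps q^{1-m}=q^{(n-2m-1)/2}$. So $\lambda(\mu)$ takes the values $\pm\lambda_m$, and we let $M_{m,\pm1}$ correspond to the ideal $M(\mu)$ with $\lambda(\mu)=\pm\lambda_m$. The ideals generated by the elements $\Omega-\lambda$ are pairwise comaximal, and $M(\mu)$ strictly contains the one with $\lambda=\lambda(\mu)$. All the assertions now follow from Lemma~\ref{verma} and Proposition~\ref{spec3}.
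\end{proof}

\begin{rmk}
Theorem~\ref{reduce} gives more than the prime spectra. For $\eps\neq0$, rescaling the generators gives $R_3(\eps)\simeq C_3^q$. So the whole lattice of ideals of $C_n^q$, with its multiplication, is isomorphic to that of $C_3^q$. Likewise the lattice of ideals of $L_n^q$ is that of $\K[x_1]$ if $n$ is odd and that of $A$ if $n$ is even.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{bavula} V. V. Bavula, \emph{The 3-cyclic quantum Weyl algebras, their prime spectra and a classification of simple modules ($q$ is not a root of unity)}, J. Noncommut. Geom. 18 (2024), 1041--1079.
\bibitem{BL} V. V. Bavula and T. Lu, \emph{The prime spectrum and simple modules over the quantum spatial ageing algebra}, arXiv:1509.04736.
\bibitem{boalch} P. Boalch, \emph{Wild character varieties, points on the Riemann sphere and Calabi's examples}, arXiv:1501.00930.
\bibitem{FF} M. Fairon and D. Fern\'andez, \emph{Euler continuants in noncommutative quasi-Poisson geometry}, arXiv:2105.04858.
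\bibitem{thesis} C. D. Fish, \emph{Connected quantized Weyl algebras and quantum cluster algebras}, PhD thesis, University of Sheffield, 2016.
\bibitem{FJ} C. D. Fish and D. A. Jordan, \emph{Connected quantized Weyl algebras and quantum cluster algebras}, J. Pure Appl. Algebra 222 (2018), 2374--2412; arXiv:1611.09721.
\bibitem{FJ2} C. D. Fish and D. A. Jordan, \emph{Prime spectra of ambiskew polynomial rings}, arXiv:1611.09730.
\bibitem{fordy} A. P. Fordy, \emph{Mutation-periodic quivers, integrable maps and associated Poisson algebras}, Phil. Trans. R. Soc. A 369 (2011), 1264--1279.
\bibitem{FM} A. P. Fordy and R. J. Marsh, \emph{Cluster mutation-periodic quivers and associated Laurent sequences}, J. Algebraic Combin. 34 (2011), 19--66.
\bibitem{g} K. R. Goodearl, \emph{Prime ideals in skew polynomial rings and quantized Weyl algebras}, J. Algebra 150 (1992), 324--377.
\bibitem{GL} K. R. Goodearl and E. S. Letzter, \emph{Prime factor algebras of the coordinate ring of quantum matrices}, Proc. Amer. Math. Soc. 121 (1994), 1017--1025.
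\bibitem{ITW} T. Ito, P. Terwilliger and C.-W. Weng, \emph{The quantum algebra $U_q(sl_2)$ and its equitable presentation}, J. Algebra 298 (2006), 284--301.
\bibitem{McCP} J. C. McConnell and J. J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) 38 (1988), 47--55.
\bibitem{McCR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, Chichester, 1987.
\end{thebibliography}

\end{document}
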